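\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Des}{\mathit{Des}}
\newcommand{\des}{\mathit{des}}
\newcommand{\Del}{\mathit{Del}}
\newcommand{\del}{\mathit{del}}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\rmaj}{\mathit{rmaj}}
\newcommand{\Low}{\mathit{Low}}
\newcommand{\Avoid}{\mathit{Avoid}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A Direct Proof of the Equidistribution\\ of $q$ Statistics on $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regev and Roichman proved that the $q$-inversion number and the $q$-reverse
major index are equidistributed on the symmetric group, on its inverse
$q$-descent classes, and on inverses of permutations avoiding certain dashed
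patterns. We derive all these statements from one short induction on words,
which deletes the largest of the first $q$ letters. The proof needs neither
covering maps nor the classical case $q=1$.
\end{abstract}

\section{Introduction}

By a theorem of MacMahon~\cite{M}, the inversion number and the major index have
the same distribution on $S_n$. Foata~\cite{F} proved this by a bijection, which
was later shown to preserve the inverse descent set~\cite{FS} and the
right-to-left minima~\cite{BW}. For recent work in this direction see~\cite{L}.

Regev and Roichman~\cite{RR} defined analogues of these statistics for every
positive integer $q$, and extended MacMahon's theorem and its refinements to
them. Their proof builds a covering map $f_q:S_{n+q-1}\to S_n$ from canonical
presentations in the Coxeter generators. It shows that $f_q$ respects each
statistic and commutes with inversion, counts the fibers, and then quotes the
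case $q=1$ from~\cite{RA}. Bernstein and Regev~\cite{BR} gave a bijective proof,
the closest earlier work to this note. Their bijection $\Psi_q$ is composed of
$f_q$, a reflection of Foata's map, and local inverses of $f_q$, so it too rests
on the covering map and on the theorems for $q=1$.

Here the reduction to $q=1$ is removed. We observe that Foata's recursion works
directly for every $q$, provided that the letter deleted at each step is
\emph{the largest of the first $q$ letters}. Every letter that exceeds this one
has $q$ smaller letters to its left, so the modifications that distinguish the
$q$ statistics from the classical ones never apply to it. The induction and its
three lemmas make up Section~\ref{rot}. No earlier result is used.

The scheme of the induction is Foata's: for $q=1$ our map is the right-to-left
form of his transformation, described in~\cite{BR}. The contribution of this
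note is the choice of the deleted letter and the resulting direct verification.
We do not claim that the bijection differs from $\Psi_q$.

\section{The main results}\label{main}

Fix positive integers $q$ and $n$, and put $m=n+q-1$. A \emph{word} is a
sequence of at least $q$ distinct integers, and a permutation is identified with
its one-line notation. The first $q$ letters of a word form its \emph{head}, and
the remaining letters form its \emph{tail}. A letter is \emph{low} if fewer than
$q$ smaller letters stand to its left. In particular, all head letters are low.

\begin{df}\label{stats}
Let $w=w_1\cdots w_m$ be a word, and let $b_i=\#\{j<i\mid w_j>w_i\}$. The
\emph{contribution} of $w_i$ is $\min\{i-q,\,b_i\}$ if $i\ge q$, and $0$
otherwise. The \emph{$q$-inversion number} $\inv_q(w)$ is the sum of all the
contributions. Further,
\begin{align*}
\Del_q(w)&=\{i>q\mid w_i \text{ is low}\},\\
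\Des_q(w)&=\{q\le i<m\mid w_i>w_{i+1}\text{ or } w_{i+1}\text{ is low}\},\\
\rmaj_q(w)&=\sum_{i\in \Des_q(w)}(m-i),
\end{align*}
and $\del_q(w)=\#\Del_q(w)$, $\ \des_q(w)=\#\Des_q(w)$.
\end{df}

These are the statistics of~\cite{RR}, where $\rmaj_q$ is written $\rmaj_{q,m}$
and $\del_q$ is defined by canonical presentations; see Remark~\ref{canon}. As
usual, $\Des(w)=\{i\mid w_i>w_{i+1}\}$.

\begin{thm}\label{bij}
There is a bijection $\Phi:S_m\to S_m$ such that for every $\pi\in S_m$
\begin{enumerate}
\item $\inv_q(\Phi(\pi))=\rmaj_q(\pi)$;
\item $\Phi(\pi)$ and $\pi$ have the same head;
\item $\Des(\Phi(\pi)^{-1})=\Des(\pi^{-1})$ and
      $\Del_q(\Phi(\pi)^{-1})=\Del_q(\pi^{-1})$.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{rot}. The next three theorems are those of Regev
and Roichman, and are deduced from it in Section~\ref{equi}. The first is their
$q$-analogue of MacMahon's theorem (take $z=1$), refined by $\del_q$.

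\begin{thm}[{\cite[Theorems 11.2 and 11.3]{RR}}]\label{mac}
\[
\sum_{\pi\in S_m}t^{\rmaj_q(\pi)}z^{\del_q(\pi)}
=\sum_{\pi\in S_m}t^{\inv_q(\pi)}z^{\del_q(\pi)}
=q!\prod_{j=1}^{n-1}\bigl(1+t+\cdots+t^{j-1}+qz\,t^j\bigr).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 11.5]{RR}}]\label{fs}
For all sets $B_1$ and $B_2$, the statistics $\inv_q$ and $\rmaj_q$ are
equidistributed on
\[
\{\pi\in S_m\mid \Des_q(\pi^{-1})=B_1,\ \Del_q(\pi^{-1})=B_2\}.
\]
\end{thm}

Let $\Avoid_q(m)$ be the set of $\pi\in S_m$ that avoid the $q!$ dashed patterns
$(\sigma_1-\cdots-\sigma_q-(q+2)(q+1))$, $\sigma\in S_q$. Explicitly, $\pi$ has
no descent $\pi_i>\pi_{i+1}$ preceded by $q$ letters smaller than $\pi_{i+1}$.

\begin{thm}[{\cite[Theorem 11.7]{RR}}]\label{avoid}
For every set $B$, the statistics $\inv_q$ and $\rmaj_q$ are equidistributed on
\[
\{\pi\in S_m\mid \pi^{-1}\in \Avoid_q(m),\ \Des_q(\pi^{-1})=B\}.
\]
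\end{thm}

\section{Preliminaries}

Let $\Low(w)$ be the set of low letters of $w$.

\begin{lem}\label{inverse}
For $\pi\in S_m$ we have $\Del_q(\pi^{-1})=\Low(\pi)\setminus\{1,\dots,q\}$ and
$\del_q(\pi)=\#\Low(\pi)-q$.
\end{lem}

\begin{proof}
The letter $y$ is low in $\pi$ when
$\#\{k<y\mid\pi^{-1}(k)<\pi^{-1}(y)\}<q$. This says that the $y$-th letter of
$\pi^{-1}$ is low. The second formula holds because the $q$ head letters are
low.
\end{proof}

\begin{lem}\label{insert}
Let $m>q$, and let $\pi$ be obtained by inserting $m$ into $\sigma\in S_{m-1}$
at position $p$. Then $\inv_q(\pi)-\inv_q(\sigma)=m-\max\{p,q\}$, and
$\del_q(\pi)-\del_q(\sigma)$ is $1$ if $p\le q$ and $0$ otherwise.
\end{lem}

\begin{proof}
For each letter that ends up beyond position $\max\{p,q\}$, both $i-q$ and $b_i$
grow by $1$. The other contributions do not change, and $m$ contributes $0$.
The old letters remain low or not low, and $m$ is low exactly when $p\le q$.
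\end{proof}

\begin{rem}\label{canon}
Let $s_j=(j,j+1)$. The canonical presentation of $\pi$ is that of $\sigma$
followed by $s_{m-1}s_{m-2}\cdots s_p$, the factor that moves $m$ to position
$p$. This factor contains $s_q$ exactly when $p\le q$, and it contains
$m-\max\{p,q\}$ generators $s_j$ with $j\ge q$. By induction from $S_q$, where
all these numbers vanish, $\del_q(\pi)$ counts the occurrences of $s_q$ in the
canonical presentation, and $\inv_q(\pi)$ is the $q$-length of~\cite{RR}. Thus
the theorems also hold with these definitions.
\end{rem}

\section{The Bijection}\label{rot}

\subsection{Deletion and Rotation}

Let $w$ be a word of length $m>q$. Its \emph{pivot} $x$ is the largest letter of
its head. Letters less than $x$ are \emph{small}, and letters greater than $x$
are \emph{large}. The head consists of $x$ and $q-1$ small letters, so no large
letter is low. Let $w^-$ be $w$ with the pivot deleted, and put
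\[
\delta(w)=\begin{cases} m-q&\text{if $w_{q+1}$ is small},\\
0&\text{if $w_{q+1}$ is large}.\end{cases}
\]

\begin{df}
Record the tail of $w$ as a string of symbols $\mathsf S$ (small) and
$\mathsf L$ (large), and move the first symbol to the end. Refill the string
with the small tail letters in their original order and with the large letters
in their original order. Leave the head alone. The result is the
\emph{rotation} $\rho(w)$.
\end{df}

Thus $\rho$ preserves the head, the subword of small letters and the subword of
large letters. It is inverted by moving the last symbol to the front.

\begin{lem}\label{lmaj}
$\rmaj_q(w)=\rmaj_q(w^-)+\delta(w)$.
\end{lem}

\begin{proof}
If $w_{q+1}$ is small then it is low, so $q\in\Des_q(w)$. If it is large then it
is not low and exceeds $w_q$, so $q\notin\Des_q(w)$. This accounts for
$\delta(w)$.

It remains to show that for $i>q$ we have $i\in\Des_q(w)$ if and only if
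$i-1\in\Des_q(w^-)$, since both indices have weight $m-i$. The letters
$w_i,w_{i+1}$ occupy the positions $i-1,i$ of $w^-$, so this is clear if
$w_i>w_{i+1}$. Let $w_i<w_{i+1}$. If $w_{i+1}$ is small, deleting $x$ does not
affect whether it is low. If it is large, it is low in neither word, because it
is preceded by $w_i$ and by the $q-1$ small head letters.
\end{proof}

\begin{lem}\label{linv}
$\inv_q(\rho(w))=\inv_q(w^-)+\delta(w)$.
\end{lem}

\begin{proof}
The head letters of $w$ contribute $0$, both in $w$ and in $w^-$. In both words
every other letter is preceded by the $q-1$ small head letters. Hence a large
letter has $b_i\le i-q$ and contributes $b_i$, which depends only on the subword
of large letters. A small tail letter stays at a position $\ge q$ when letters
$\ge x$ are deleted, and each such deletion to its left lowers both $i-q$ and
$b_i$ by $1$. So it contributes what it does in the subword of small letters,
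plus the number of letters $\ge x$ to its left.

Let the tail have $\alpha$ small and $\beta$ large letters, so that
$\alpha+\beta=m-q$. Let $X(w)$ be the number of pairs of tail letters in which a
large letter precedes a small one. We have shown that
\[
\inv_q(w^-)=K+X(w),\qquad \inv_q(w)=K+X(w)+\alpha,
\]
where $K$ depends only on the subwords of small and of large letters. The second
formula, applied to $\rho(w)$, gives
\[
\inv_q(\rho(w))-\inv_q(w^-)=\alpha+X(\rho(w))-X(w).
\]
Moving an initial $\mathsf S$ to the end raises $X$ by $\beta$, and moving an
initial $\mathsf L$ lowers it by $\alpha$. The right side is therefore $m-q$ or
$0$, respectively.
\end{proof}

Two letters of a word are \emph{neighbors} if no letter of the word lies between
them in value. Write $v\sim w$ if $v$ and $w$ have the same letters, the same
head and the same low letters, and any two neighbors occur in the same order in
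both words.

\begin{lem}\label{lsim}
{\rm(1)} $\rho(w)\sim w$. \ {\rm(2)} If $v$ has the same head as $w$ and
$v^-\sim w^-$, then $v\sim w$.
\end{lem}

\begin{proof}
In both parts the two words have the same letters and the same head. The head
determines on which side of $x$ every other letter stands. Also, $x$ is low and
no large letter is. So we need only compare which small letters are low, and the
order of two neighbors other than $x$. Such neighbors are both small or both
large. Hence these data are determined by the subwords of small and of large
letters, which proves (1). Deleting $x$ does not change these data, and such
neighbors remain neighbors, which proves (2).
\end{proof}

\subsection{The Proof of Theorem~\ref{bij}}

By induction on $m\ge q$ we construct a bijection $\Phi$ of the words of length
$m$ such that
\[
\Phi(w)\sim w\qquad\text{and}\qquad \inv_q(\Phi(w))=\rmaj_q(w).
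\]
For $m=q$ both statistics vanish, and we take $\Phi(w)=w$. For $m>q$, let $w^*$
be obtained by inserting the pivot of $w$ into $\Phi(w^-)$, at the position it
had in $w$. Define
\[
\Phi(w)=\rho(w^*).
\]
Since $\Phi(w^-)$ and $w^-$ have the same head, $w^*$ and $w$ agree in their
first $q+1$ letters. Therefore $(w^*)^-=\Phi(w^-)$ and $\delta(w^*)=\delta(w)$.
Lemma~\ref{lsim} gives $\Phi(w)\sim w^*\sim w$. By Lemma~\ref{linv}, the
induction hypothesis and Lemma~\ref{lmaj},
\[
\inv_q(\Phi(w))=\inv_q(\Phi(w^-))+\delta(w)=\rmaj_q(w^-)+\delta(w)=\rmaj_q(w).
\]
From $\Phi(w)$ we recover $w^*$, hence the pivot, its position and $\Phi(w^-)$,
and hence $w$. So $\Phi$ is injective, and it permutes the finitely many words
on any given $m$ letters.

Now let $\pi\in S_m$. The order of the neighbors determines $\Des(\pi^{-1})$,
since $y\in\Des(\pi^{-1})$ means that $y+1$ precedes $y$ in $\pi$. The low
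letters determine $\Del_q(\pi^{-1})$, by Lemma~\ref{inverse}. Thus
$\Phi(\pi)\sim\pi$ gives parts 2 and 3 of the theorem. \qed

\begin{exa}
Let $q=2$ and $\pi=245163$. The first row is obtained from right to left by
deleting pivots. The columns are then completed from left to right.
\[
\begin{array}{c|ccccc}
w&13&163&2163&25163&245163\\
\text{pivot}&&6&2&5&4\\
w^*&&163&2163&25163&245613\\
\Phi(w)&13&163&2163&25613&245136\\ \hline
\rmaj_2(w)=\inv_2(\Phi(w))&0&1&1&4&4
\end{array}
\]
In the last column the tail $5613$ has the string $\mathsf{LLSS}$. This is
rotated to $\mathsf{LSSL}$ and refilled as $5136$.
\end{exa}

\section{Equidistribution}\label{equi}

\subsection{Theorems of MacMahon Type}

\begin{proof}[Proof of Theorem~\ref{mac}]
The map $\Phi$ preserves the low letters, and hence $\del_q$ by
Lemma~\ref{inverse}. This proves the first equality. The second sum equals $q!$
for $m=q$. By Lemma~\ref{insert}, passing from $S_{m-1}$ to $S_m$ multiplies it
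by $1+t+\cdots+t^{m-q-1}+qz\,t^{m-q}$.
\end{proof}

\begin{rem}
For Theorem~\ref{mac} alone, the bijection can be replaced by the following
adaptation of the classical insertion argument (see~\cite{Ca,Co}). Call a tail
letter \emph{marked} if it is low or less than its predecessor. Then $\rmaj_q$
is the total length of the suffixes that begin at marked letters. Insert $m$
into a permutation in $S_{m-1}$ with $d$ marked letters. At each of the first
$q$ positions, $m$ pushes the $q$-th letter into the tail as a marked letter,
which raises $\rmaj_q$ by $m-q$. At a later position, $m$ is unmarked, lengthens
the suffixes of the marked letters before it, and makes the next letter marked.
So inserting before the marked letters, from left to right, and then at the end,
gives the increments $0,1,\dots,d$. Inserting before the unmarked tail letters
gives $m-q-1,m-q-2,\dots,d+1$. The first sum in Theorem~\ref{mac} thus acquires
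the same factor as the second.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{fs}]
The set $\Des_q(\pi^{-1})$ is determined by $\Des(\pi^{-1})$ and
$\Del_q(\pi^{-1})$. By Theorem~\ref{bij}, $\Phi$ maps the given set onto itself
and takes $\rmaj_q$ to $\inv_q$.
\end{proof}

Summing over $B_2$ gives equidistribution on each class $\Des_q(\pi^{-1})=B_1$.
Hence $\inv_q(\pi)$ and $\rmaj_q(\pi)$ have the same joint distribution with
$\des_q(\pi^{-1})$, and likewise with $\rmaj_q(\pi^{-1})$. These statements are
Theorem~11.4 and Corollary~11.6 of~\cite{RR}.

\subsection{Dashed Patterns}

\begin{proof}[Proof of Theorem~\ref{avoid}]
A permutation $\sigma$ lies in $\Avoid_q(m)$ exactly when $\sigma_{i+1}$ is low
for every descent $i$. This is automatic for $i<q$, so the condition reads
$\Des_q(\sigma)=\{i-1\mid i\in\Del_q(\sigma)\}$. Now apply Theorem~\ref{fs} with
$B_1=B$ and $B_2=\{i+1\mid i\in B\}$.
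\end{proof}

Summing over $B$ with the weight $z^{\#B}$ gives
\[
\sum_{\pi^{-1}\in\Avoid_q(m)}t^{\rmaj_q(\pi)}z^{\des_q(\pi^{-1})}
=\sum_{\pi^{-1}\in\Avoid_q(m)}t^{\inv_q(\pi)}z^{\des_q(\pi^{-1})}.
\]
The case $z=1$ is Theorem~11.9 of~\cite{RR}.

\begin{rem}
In the arXiv version of~\cite{RR}, this identity (Theorem~2.6 and
Corollary~11.8) is printed with $\des_q(\pi)$ in place of $\des_q(\pi^{-1})$.
The inverse is necessary. For $q=1$ and $m=4$, the involution $3412$ avoids
$(1-32)$ and has one descent and four inversions, whereas $\rmaj_1\le3$ for
every permutation in $S_4$ with one descent.
\end{rem}

\end{document}
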